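\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{The exponent of the Erd\H{o}s--Gy\'{a}rf\'{a}s function\\ for semi-algebraic colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_{d,t}(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which any $p$ vertices span at least $q$ colors, subject to the vertices being points of $\mathbb{R}^d$ and each color class being a semi-algebraic relation of complexity at most $t$. Fox, Pach and Suk showed that this function changes from logarithmic to polynomial in $n$ at $q=\lceil\log_2p\rceil+1$, where they obtained the exponent $\Omega(1/\log^2p)$. We prove that the correct exponent at this threshold is $\Theta(1/\log p)$. More generally, we determine the exponent for every $p$ and every $q$ in the polynomial range, up to a factor depending only on $d$ and $t$. It has order $1/\log p$ from the threshold up to $q=p^{1-\delta}$ for any fixed $\delta>0$, order $1/\log\log p$ at $q=p$, and order $1/\log(2/\delta)$ at $q=p^{1+\delta}$.
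\end{abstract}

\section{Introduction}
\label{sec:intro}

All logarithms in this paper are to base 2. Given integers $p\geq3$ and $2\leq q\leq\binom p2$, a {\it $(p,q)$-coloring} of $K_n$ is a coloring of its edges in which no $p$ vertices span fewer than $q$ colors. The {\it Erd\H{o}s--Gy\'{a}rf\'{a}s function} $f(n,p,q)$ is the least number of colors in such a coloring. The problem of estimating it goes back to Erd\H{o}s and Shelah \cite{Erd}, and the case $q=2$ is the multicolor Ramsey problem.

Erd\H{o}s and Gy\'{a}rf\'{a}s \cite{ErGy} proved that $f(n,p,q)=O\big(n^{(p-2)/(\binom p2-q+1)}\big)$ and that $f(n,p,p)\geq n^{1/(p-2)}-1$. Hence $f(n,p,p)$ is polynomial in $n$, with an exponent of order $1/p$. Extending a result of Mubayi \cite{Mub} for $p=4$, Conlon, Fox, Lee and Sudakov \cite{CFLS} showed that $f(n,p,p-1)=n^{o(1)}$ for every $p$.

In colorings that come from geometry, such as the coloring of pairs of points by their distance, each color usually has a short algebraic description. We call an edge-coloring of $K_n$ {\it $(d,t)$-semi-algebraic} if the vertices are distinct points of $\mathbb{R}^d$ and the following holds for each color. There are real polynomials $g_1,\ldots,g_t$ in $2d$ variables, each of degree at most $t$, and a Boolean function $\Phi$, such that an edge $xy$ has this color if and only if
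$$\Phi\big(g_1(x,y)\geq0,\ldots,g_t(x,y)\geq0\big)=1.$$
The Ramsey theory of such colorings was first developed, for two colors, by Alon et al.\ \cite{APPRS}. Let $f_{d,t}(n,p,q)$ be the least number of colors in a $(d,t)$-semi-algebraic $(p,q)$-coloring of $K_n$. Fox, Pach and Suk introduced this function and found that it becomes polynomial much earlier than $f(n,p,q)$ does.

\begin{theorem}\label{th:FPS} {\normalfont (\cite{FPS})}
For all $d,t\geq1$ there is a constant $c>0$ such that, for every fixed $p\geq3$,
$$f_{d,t}(n,p,\lceil\log p\rceil+1)=\Omega\big(n^{c/\log^2p}\big).$$
If $t\geq4$, then $f_{d,t}(n,p,\lceil\log p\rceil)=O(\log n)$.
\end{theorem}

Theorem \ref{th:FPS} locates the threshold, but it leaves open how fast the function grows at the threshold and beyond it. To our knowledge, the exponent $c/\log^2p$ has not been improved. We determine the order of the exponent throughout the polynomial range. Define
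$$\lambda(p,q)=\log\Big(2+\frac pq\Big)+\log\frac{\log(2p)}{\log(2+q/p)}.$$
For $q\leq\binom p2$ we have $2+q/p\leq2p$, so the second term is nonnegative and $\lambda(p,q)>1$.

\begin{theorem}\label{th:main}
For all integers $d\geq1$ and $t\geq2$ there is a constant $c=c(d,t)>0$ with the following property. If $p\geq3$ and $\lceil\log p\rceil+1\leq q\leq\binom p2$, then for all sufficiently large $n$ we have
$$n^{c/\lambda(p,q)}\leq f_{d,t}(n,p,q)\leq n^{80/\lambda(p,q)}.$$
\end{theorem}

The next corollary lists three ranges of $q$. The implicit constants depend only on $d$ and $t$, except that in (1) they also depend on $\delta$.

\begin{corollary}\label{co:ranges}
Under the assumptions of Theorem \ref{th:main}, the following statements hold:
\begin{itemize}
\item[{\rm (1)}] if $q\leq p^{1-\delta}$ for a fixed $\delta>0$, then $f_{d,t}(n,p,q)=n^{\Theta(1/\log p)}$;
\item[{\rm (2)}] $f_{d,t}(n,p,p)=n^{\Theta(1/\log\log p)}$;
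\item[{\rm (3)}] if $q=p^{1+\delta}$ with $1/\log p\leq\delta\leq1$, then $f_{d,t}(n,p,q)=n^{\Theta(1/\log(2/\delta))}$.
\end{itemize}
\end{corollary}

In particular, the exponent $c/\log^2p$ in Theorem \ref{th:FPS} can be replaced by $c/\log p$, and this is best possible. Moreover, asking for $p^{0.99}$ colors on every $K_p$, rather than $\lceil\log p\rceil+1$, changes the exponent by only a constant factor.

We deduce Theorem \ref{th:main} from two results. The first one finds large sets that span few colors. Its essential feature is that the exponent of $m$ is linear in $s+g$ and does not depend on $k_1,\ldots,k_g$.

\begin{theorem}\label{th:lower}
For all $d,t\geq1$ there is a constant $C=C(d,t)$ with the following property. Let $s,g\geq0$ and $k_1,\ldots,k_g\geq2$ be integers with $s+g\geq1$, and let $m\geq\max\{4,k_1,\ldots,k_g\}$ be an integer. If $n\geq m^{C(s+g)}$, then every $(d,t)$-semi-algebraic coloring of $K_n$ with at most $m$ colors has a set of $2^sk_1\cdots k_g$ vertices spanning at most
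$$s+\sum_{i=1}^gk_1\cdots k_{i-1}\binom{k_i}2$$
colors.
\end{theorem}

The proof starts from the approach of Fox, Pach and Suk \cite{FPS}. One applies their regularity lemma repeatedly, and joins two sets with the same colors by a monochromatic complete bipartite graph. Making $i$ colors agree by the pigeonhole principle costs a factor $m^i$ at the $i$th step, which leads to an exponent quadratic in $s$. We avoid this loss by allowing levels of the partition to be skipped: whenever two sets cannot be joined at some level, passing to the next level increases a certain density. A trade-off of this kind also appears in the density Ramsey theory of trees \cite{FuWe,PST}.

The second result is a construction. Its vertices lie on a line, and each color consists of the pairs whose distance belongs to a given interval. The coloring is a lexicographic product in which every copy of a factor is chosen independently at random.

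\begin{theorem}\label{th:upper}
Let $d\geq1$, $t\geq2$ and $j\geq1$ be integers. If $p>7^jq^{1-2^{-j}}$, then for all sufficiently large $n$ we have $f_{d,t}(n,p,q)\leq j\lceil n^{1/j}\rceil^3$.
\end{theorem}

Section \ref{sec:prelim} contains the regularity lemma, which is the only outside result used in the proofs, and a consequence of it. Theorems \ref{th:lower} and \ref{th:upper} are proved in Sections \ref{sec:lower} and \ref{sec:upper}. In Section \ref{sec:main} we choose the parameters that give Theorem \ref{th:main} and Corollary \ref{co:ranges}. Two open problems are stated in Section \ref{sec:remarks}.

\section{Preliminaries}
\label{sec:prelim}

We write $[b]=\{1,\ldots,b\}$. In an edge-colored complete graph, two disjoint vertex sets form a {\it monochromatic pair} if all edges between them have the same color. A partition is {\it equitable} if the sizes of its parts differ by at most one. Note that a $(d,t)$-semi-algebraic coloring remains $(d,t)$-semi-algebraic on every subset of the vertices.

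We use the multicolor regularity lemma of Fox, Pach and Suk in the following form.

\begin{lemma}\label{le:reg} {\normalfont (\cite{FPS})}
For all $d,t\geq1$ there is a constant $c_0=c_0(d,t)\geq1$ with the following property. Let $0<\varepsilon<1/2$, and consider a $(d,t)$-semi-algebraic coloring with at most $m$ colors on a vertex set $U$ with $|U|\geq(m/\varepsilon)^{c_0}$. Then $U$ has an equitable partition into $K$ parts, where $1/\varepsilon\leq K\leq(m/\varepsilon)^{c_0}$, such that all but at most an $\varepsilon$-fraction of the pairs of parts are monochromatic.
\end{lemma}

From now on, let $C_0=10c_0+1$.

\begin{lemma}\label{le:parts}
Let $m\geq4$, and consider a $(d,t)$-semi-algebraic coloring with at most $m$ colors on a vertex set $U$ with $|U|\geq m^{C_0}$. Then $U$ has a partition for which the following statements hold:
\begin{itemize}
\item[{\rm (1)}] each part has at least $|U|/m^{C_0}$ vertices;
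\item[{\rm (2)}] every collection of parts covering at least $|U|/m^3$ vertices contains $m$ distinct parts, any two of which form a monochromatic pair.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:reg} with $\varepsilon=m^{-9}$. Then $K\leq m^{10c_0}\leq|U|$, so each part has size between $|U|/(2K)$ and $2|U|/K$. This gives (1).

Call an ordered pair $(x,y)\in U^2$ {\it bad} if $x$ and $y$ lie in the same part, or in two parts that do not form a monochromatic pair. The number of bad pairs is at most
$$|U|\cdot\frac{2|U|}K+\varepsilon K^2\Big(\frac{2|U|}K\Big)^2\leq6\varepsilon|U|^2.$$
Let $Y$ be the union of a collection as in (2), and choose $y_1,\ldots,y_m\in Y$ uniformly and independently. The expected number of bad pairs $(y_i,y_{i'})$ with $i<i'$ is at most
$$\binom m2\frac{6\varepsilon|U|^2}{|Y|^2}\leq3m^2\cdot m^{-9}\cdot m^6=\frac3m<1.$$
Hence some choice has no bad pair, and the parts containing $y_1,\ldots,y_m$ are as required.
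\end{proof}

\section{Proof of Theorem \ref{th:lower}}
\label{sec:lower}

Let $C=2C_0$ and $h=s+g$, and let $V$ be the vertex set, so that $|V|=n\geq m^{2hC_0}$. We define partitions $\mathcal P_0,\ldots,\mathcal P_{2h}$ of $V$. Let $\mathcal P_0=\{V\}$, and obtain $\mathcal P_\ell$ by applying Lemma \ref{le:parts} to each member of $\mathcal P_{\ell-1}$. By induction, every member of $\mathcal P_\ell$ has at least $m^{(2h-\ell)C_0}$ vertices, so the lemma applies at each step. The parts into which $U\in\mathcal P_{\ell-1}$ is divided are the {\it children} of $U$.

We will build the required set by $h$ successive enlargements. The $e$th enlargement multiplies the size by $r_e$, where
$$(r_1,\ldots,r_h)=(\underbrace{2,\ldots,2}_{s},k_g,k_{g-1},\ldots,k_1).$$
Let $w_0=1$ and $w_e=r_1\cdots r_e$. Let $x_e=0$ for $0\leq e\leq s$, and let $x_e=r_ex_{e-1}+\binom{r_e}2$ for $s<e\leq h$. Then
\begin{equation}\label{eq:final}
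w_h=2^sk_1\cdots k_g\qquad\text{and}\qquad x_h=\sum_{i=1}^gk_1\cdots k_{i-1}\binom{k_i}2.
\end{equation}

We call a nonempty collection $\mathcal G\subseteq\mathcal P_\ell$ an {\it $(\ell,e)$-family} if there is a set $\Sigma$ of at most $\min\{e,s\}$ colors such that each $P\in\mathcal G$ contains a set $W(P)$ of $w_e$ vertices spanning at most $x_e$ colors outside $\Sigma$. The {\it density} of $\mathcal G$ is $\frac1n\sum_{P\in\mathcal G}|P|$. By \eqref{eq:final}, it is enough to find an $(\ell,h)$-family for some $\ell$.

\begin{claim}\label{cl:step}
Suppose that there is an $(\ell,e)$-family of density $\rho$, where $\ell\geq1$ and $e<h$. Then there is an $(\ell-1,e+1)$-family of density at least $\rho/m^2$, or an $(\ell-1,e)$-family of density at least $m^2\rho$.
\end{claim}

\begin{proof}
Let $\mathcal G$ be the given family, with color set $\Sigma$ and vertex sets $W(P)$. For $U\in\mathcal P_{\ell-1}$, let $U^*$ be the union of those children of $U$ that belong to $\mathcal G$. Thus $\sum_U|U^*|=\rho n$. Call $U$ {\it heavy} if $|U^*|\geq|U|/m^3$, and {\it light} if $0<|U^*|<|U|/m^3$.

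\medskip\noindent
{\bf Case 1.} The sum of $|U^*|$ over the light sets $U$ is at least $\rho n/2$.

\smallskip\noindent
Each light set $U$ has a child $P\in\mathcal G$, and we put $W(U)=W(P)$. The light sets then form an $(\ell-1,e)$-family. Each of them satisfies $|U|>m^3|U^*|$, so the density of this family is at least $m^3\rho/2\geq m^2\rho$.

\medskip\noindent
{\bf Case 2.} The sum of $|U^*|$ over the heavy sets $U$ is at least $\rho n/2$.

\smallskip\noindent
The heavy sets cover at least $\rho n/2$ vertices. Let $r=r_{e+1}\leq m$. By Lemma \ref{le:parts} (2), each heavy set $U$ has distinct children $P_1,\ldots,P_r\in\mathcal G$, any two of which form a monochromatic pair. Put
$$W(U)=W(P_1)\cup\cdots\cup W(P_r).$$
This set has $rw_e=w_{e+1}$ vertices.

If $e\geq s$, then $W(U)$ spans at most $rx_e+\binom r2=x_{e+1}$ colors outside $\Sigma$. So the heavy sets form an $(\ell-1,e+1)$-family of density at least $\rho/2$.

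If $e<s$, then $r=2$ and $x_e=0$. Every edge inside $W(U)$ has either a color from $\Sigma$ or the color $\gamma(U)$ of the pair $P_1,P_2$. There are at most $m$ colors, so for some color $\gamma$ the heavy sets with $\gamma(U)=\gamma$ cover at least $\rho n/(2m)\geq\rho n/m^2$ vertices. They form an $(\ell-1,e+1)$-family with color set $\Sigma\cup\{\gamma\}$.
\end{proof}

The partition $\mathcal P_{2h}$ is a $(2h,0)$-family of density 1. Starting from it, apply Claim \ref{cl:step} until $e=h$ or $\ell=0$. Suppose that the process stops with $e<h$. Then it has made $2h$ steps, of which $e$ gave the first outcome and $2h-e$ gave the second. The last family therefore has density at least
$$m^{2(2h-e)-2e}=m^{4(h-e)}>1,$$
which is impossible. Hence the process reaches an $(\ell,h)$-family, and Theorem \ref{th:lower} follows. \qed

\section{Proof of Theorem \ref{th:upper}}
\label{sec:upper}

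Fix $j$, $p$ and $q$, and let $b=\lceil n^{1/j}\rceil$. We will color the complete graph whose vertices are the words in $[b]^j$. Since $b^j\geq n$, we can then restrict the coloring to any $n$ vertices.

For a word $x$, let $x|_i$ be its prefix of length $i$. Two distinct words of the same length are {\it siblings} if they differ only in the last letter. A {\it labeling} assigns to each word $w=(w_1,\ldots,w_i)$ with $1\leq i\leq j$ an integer
\begin{equation}\label{eq:range}
z(w)\in\{(w_i-1)b^2+1,\ldots,w_ib^2\}.
\end{equation}
The {\it gap} of two siblings $u,v$ is $|z(u)-z(v)|$. By \eqref{eq:range}, it belongs to $[b^3-1]$.

Given a labeling, we color the edges as follows. If $x,y\in[b]^j$ first differ in position $i$, then $xy$ gets the color
$$\big(i,\ |z(x|_i)-z(y|_i)|\big).$$
This uses at most $jb^3$ colors.

\begin{lemma}\label{le:semi}
For every labeling, the above coloring is $(1,2)$-semi-algebraic.
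\end{lemma}

\begin{proof}
Let $R=10b^3$, and place the vertex $x$ at the real number $\varphi(x)=\sum_{i=1}^jz(x|_i)R^{-i}$. Suppose that $xy$ has color $(i,a)$. In $\varphi(x)-\varphi(y)$, the terms of index less than $i$ cancel, and the term of index $i$ has absolute value $aR^{-i}$. The remaining terms contribute at most $R^{-i}b^3/(R-1)\leq R^{-i}/9$ in absolute value. Hence $|\varphi(x)-\varphi(y)|$ lies in
$$I_{i,a}=\big[(a-\tfrac19)R^{-i},\,(a+\tfrac19)R^{-i}\big].$$
In particular, $\varphi$ is injective.

The intervals $I_{i,a}$ with $i\in[j]$ and $a\in[b^3-1]$ are pairwise disjoint. This is clear for a fixed $i$. If $i'>i$, then every point of $I_{i',a'}$ is less than $b^3R^{-i-1}=R^{-i}/10$, while every point of $I_{i,a}$ is at least $8R^{-i}/9$. Thus $xy$ has color $(i,a)$ if and only if
$$(a-\tfrac19)^2R^{-2i}\leq(\varphi(x)-\varphi(y))^2\leq(a+\tfrac19)^2R^{-2i}.$$
These are two polynomial inequalities of degree two.
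\end{proof}

By placing the line in $\mathbb R^d$, we see that the coloring is $(d,t)$-semi-algebraic for all $d\geq1$ and $t\geq2$. We now choose the labeling.

Call a set $A\subseteq[b]^i$ a {\it Sidon set} if the unordered pairs of siblings in $A$ have pairwise distinct gaps. For any $A\subseteq[b]^i$, let $\tau(A)$ be the number of words of lengths $1,\ldots,i-1$ that are prefixes of members of $A$.

\begin{lemma}\label{le:Sidon}
If $b$ is sufficiently large in terms of $p$ and $j$, then there is a labeling with the following property. For each $i\in[j]$, every set $A\subseteq[b]^i$ with $1\leq|A|\leq p$ contains a Sidon set of size at least $(|A|-\tau(A))/2$.
\end{lemma}

\begin{proof}
Choose the labels independently, each uniformly among the $b^2$ values allowed by \eqref{eq:range}.

Fix $A'\subseteq A\subseteq[b]^i$ with $|A|\leq p$, and let $r=|A\setminus A'|$. We bound the probability that $A'$ is a maximal Sidon subset of $A$. If it is, then for each $v\in A\setminus A'$ there are two different pairs of siblings in $A'\cup\{v\}$ with the same gap, and at least one of these pairs contains $v$. If exactly one of them contains $v$, then
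$$z(v)=z(u)\pm|z(u')-z(u'')|$$
for some $u,u',u''\in A'$. If the pairs are $\{v,u\}$ and $\{v,u'\}$, then $u$ and $u'$ are siblings, so $z(u)\neq z(u')$, and hence $z(v)=(z(u)+z(u'))/2$. In both cases $z(v)$ belongs to a set of at most $3p^3$ values that is determined by the labels on $A'$. Conditioning on these labels, we find that the probability in question is at most $(3p^3/b^2)^r$.

Next we count the sets $A$ with $|A|+\tau(A)=\ell$, where $1\leq\ell\leq pj$. List the $\ell$ nonempty prefixes of members of $A$, including the members themselves, in order of nondecreasing length. Each word in the list is obtained by appending one letter to an earlier word or to the empty word, and the list determines $A$. So there are at most $(\ell b)^\ell$ such sets.

If $A$ violates the conclusion of the lemma, then any maximal Sidon subset $A'$ of $A$ has $r>(|A|+\tau(A))/2=\ell/2$, that is, $2r\geq\ell+1$. There are at most $2^p$ choices for $A'$, and $r\leq p$. The probability that some set violates the conclusion is therefore at most
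$$\sum_{\ell=1}^{pj}(\ell b)^\ell\cdot2^p\cdot(3p^3)^p\,b^{-\ell-1}=O_{p,j}(1/b).$$
This is less than 1 for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Take a labeling as in Lemma \ref{le:Sidon}. By Lemma \ref{le:semi}, it remains to show that the resulting coloring is a $(p,q)$-coloring. Suppose that a set $S$ of $p$ vertices spans fewer than $q$ colors. For $0\leq i\leq j$, let
$$A_i=\{x|_i\colon x\in S\},\qquad a_i=|A_i|,\qquad\sigma_i=a_0+a_1+\cdots+a_i.$$
Then $\sigma_0=1$, $a_j=p$, and $\tau(A_i)\leq\sigma_{i-1}$ for $i\geq1$.

\begin{claim}\label{cl:growth}
For each $i\in[j]$, we have $\sigma_i\leq4\sigma_{i-1}+3\sqrt{q\sigma_{i-1}}$.
\end{claim}

\begin{proof}
Let $A'$ be a largest Sidon subset of $A_i$, and let $a'=|A'|$. A pair of siblings in $A'$ with gap $a$ extends to an edge inside $S$ of color $(i,a)$. Different pairs give different colors, so $A'$ contains fewer than $q$ pairs of siblings. On the other hand, the words in $A'$ have at most $a_{i-1}$ different prefixes of length $i-1$. By convexity,
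$$\frac{a'(a'-a_{i-1})}{2a_{i-1}}<q,$$
which implies $a'\leq a_{i-1}+\sqrt{2qa_{i-1}}$. Lemma \ref{le:Sidon} now gives
$$a_i\leq2a'+\tau(A_i)\leq3\sigma_{i-1}+3\sqrt{q\sigma_{i-1}}.$$
The claim follows because $\sigma_i=\sigma_{i-1}+a_i$.
\end{proof}

We show by induction that $\sigma_i\leq7^iq^{1-2^{-i}}$. This is true for $i=0$. For $i\geq1$, Claim \ref{cl:growth} yields
$$\sigma_i\leq4\cdot7^{i-1}q^{1-2^{-(i-1)}}+3\cdot7^{(i-1)/2}q^{1-2^{-i}}\leq7^iq^{1-2^{-i}}.$$
Hence $p\leq\sigma_j\leq7^jq^{1-2^{-j}}$, contrary to the hypothesis.
\end{proof}

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{co:ranges}}
\label{sec:main}

In this section, $p\geq3$ and $\lceil\log p\rceil+1\leq q\leq\binom p2$. We write
$$D=\log\Big(2+\frac qp\Big),\qquad u=\log\Big(2+\frac pq\Big),\qquad v=\log\frac{\log(2p)}D,\qquad\lambda=\lambda(p,q)=u+v.$$
Thus $D>1$, $u>1$ and $v\geq0$. The next two lemmas provide the parameters for Theorems \ref{th:lower} and \ref{th:upper}, respectively.

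\begin{lemma}\label{le:parlower}
There are integers $s\geq1$, $g\geq0$ and $k_1,\ldots,k_g\in\{2,\ldots,p^2\}$ such that
$$s+g\leq12\lambda,\qquad2^sk_1\cdots k_g\geq p,\qquad s+\sum_{i=1}^gk_1\cdots k_{i-1}\binom{k_i}2<q.$$
\end{lemma}

\begin{proof}
We distinguish two cases.

\medskip\noindent
{\bf Case 1.} $p<2^{12}$ or $q\leq\sqrt p$.

\smallskip\noindent
Take $g=0$ and $s=\lceil\log p\rceil<q$. If $p<2^{12}$, then $s\leq12\leq12\lambda$. If $q\leq\sqrt p$, then $\lambda\geq u\geq\frac12\log p$, so $s\leq2\lambda+1\leq3\lambda$.

\medskip\noindent
{\bf Case 2.} $p\geq2^{12}$ and $q>\sqrt p$.

\smallskip\noindent
Let $B=\lfloor\log q\rfloor-2$, so that $B\geq4$ and $q/8\leq2^B\leq q/4$. Define positive integers by $\delta_0=B$ and $\delta_i=\lceil2\delta_{i-1}/3\rceil$. Then $\delta_i-2\leq\frac23(\delta_{i-1}-2)$, and so $\delta_i\leq2+(2/3)^iB$. Let $g$ be the least index with $\delta_g\leq2+D$. If $g\geq1$, then
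$$D<\delta_{g-1}-2\leq(2/3)^{g-1}B\leq(2/3)^{g-1}\cdot2\log(2p).$$
As $\log(3/2)>1/2$, this gives $g\leq3+2v$. The same bound is trivial for $g=0$.

For $1\leq i\leq g$ we have $\delta_{i-1}\geq4$, and hence $\delta_i<\delta_{i-1}$. Put
$$k_i=2^{\delta_{i-1}-\delta_i}\qquad\text{and}\qquad s=\lceil u\rceil+6.$$
Then $2\leq k_i\leq2^B\leq p^2$ and $k_1\cdots k_i=2^{B-\delta_i}$. The first required inequality holds since $s+g\leq10+u+2v\leq12\lambda$. For the second one, we have
$$k_1\cdots k_g\geq2^{B-2-D}\geq\frac q{32(2+q/p)}=\frac p{32(1+2p/q)}\geq\frac p{2^{u+6}}\geq\frac p{2^s}.$$

For the third inequality, observe that
$$k_1\cdots k_{i-1}\binom{k_i}2\leq2^{B-1+\delta_{i-1}-2\delta_i}\leq2^{B-1-\delta_{i-1}/3}.$$
The numbers $\delta_0,\ldots,\delta_{g-1}$ are distinct integers, each at least 4, and $\sum_{\delta\geq4}2^{-\delta/3}<2$. Therefore the sum of these terms over $i$ is at most $2^B\leq q/4$. Finally, $u\leq\log(2+\sqrt p)\leq\log p$ and $p\geq2^{12}$, so $s\leq\log p+7\leq\sqrt p/2<q/2$. The total is less than $q$.
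\end{proof}

\begin{lemma}\label{le:parupper}
If $\lambda\geq10$ and $j=\lfloor\lambda/10\rfloor$, then $p>7^jq^{1-2^{-j}}$.
\end{lemma}

\begin{proof}
If $u\geq\lambda/2$, then $u\geq5j$. Hence $p/q\geq32^j-2>7^j$, which is enough.

Otherwise $v>\lambda/2\geq5j$ and $u<v$. Let $x=\log(2p)$. Then $x=2^vD\geq32^jD\geq32$ and $v\leq\log x$. It follows that
$$\log q=x-1-\log(p/q)\geq x-1-u\geq x-1-\log x\geq x/2.$$
Therefore
$$2^{-j}\log q\geq\tfrac12\cdot16^jD\geq8^jD>3j+D>j\log7+\log(q/p).$$
Rearranging gives $\log p>j\log7+(1-2^{-j})\log q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For the lower bound, let $C$ be the constant from Theorem \ref{th:lower}, let $c=1/(12C)$, and put $m=\lfloor n^{c/\lambda}\rfloor$. For large $n$ we have $m\geq p^2$. With the parameters from Lemma \ref{le:parlower}, we also have $m^{C(s+g)}\leq m^{12C\lambda}\leq n$. By Theorem \ref{th:lower}, every $(d,t)$-semi-algebraic coloring of $K_n$ with at most $m$ colors has a set of at least $p$ vertices spanning fewer than $q$ colors. Hence $f_{d,t}(n,p,q)\geq m+1>n^{c/\lambda}$.

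For the upper bound, first suppose that $\lambda<10$. The points $2,2^2,\ldots,2^n$ on a line have pairwise distinct distances. Coloring each pair by its distance shows that $f_{d,t}(n,p,q)\leq\binom n2\leq n^{80/\lambda}$.

Now suppose that $\lambda\geq10$, and let $j=\lfloor\lambda/10\rfloor\geq\lambda/20$. By Lemma \ref{le:parupper} and Theorem \ref{th:upper}, for large $n$ we have
$$f_{d,t}(n,p,q)\leq j\lceil n^{1/j}\rceil^3\leq n^{4/j}\leq n^{80/\lambda}.$$
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:ranges}]
By Theorem \ref{th:main}, we only need to estimate $\lambda$. In (1) we have $\delta\log p\leq\lambda\leq\log(2+p)+\log\log(2p)$. In (2) we have $\lambda=\log\log(2p)+\log(3/\log3)$. In (3) we have $1<u\leq\log3$. Moreover, $p^\delta\geq2$ gives $\delta\log p\leq D\leq2\delta\log p$. Thus $|v-\log(1/\delta)|\leq1$, and since $v\geq0$ we obtain $\lambda=\Theta(\log(2/\delta))$.
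\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Theorem \ref{th:main} gives the exponent of $f_{d,t}(n,p,q)$ up to a factor that is independent of $p$ and $q$. Up to such a factor, the best colorings are already obtained from points on a line, with colors given by intervals of distances. We have not optimized the constants, and our arguments do not give the exact exponent. The most natural case in which to look for it is the threshold.

\begin{problem}
For fixed $d\geq1$ and $t\geq2$, does
$$\log p\cdot\limsup_{n\to\infty}\frac{\log f_{d,t}(n,p,\lceil\log p\rceil+1)}{\log n}$$
converge as $p\to\infty$? If so, how does the limit depend on $d$ and $t$?
\end{problem}

The proof of Theorem \ref{th:lower} uses the semi-algebraic structure only through Lemma \ref{le:reg}. So the lower bound in Theorem \ref{th:main} holds for every class of colorings that satisfies this lemma and is closed under restriction to vertex subsets. Colorings of bounded VC-dimension, whose Ramsey numbers were studied in \cite{FPS2}, form a wider class. For them one can only expect pairs of parts that are nearly monochromatic. This is not enough for Case 2 of Claim \ref{cl:step}, because the edges between the sets $W(P_i)$ could be among the exceptional ones.

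\begin{problem}
Does the lower bound in Theorem \ref{th:main} remain true for colorings of bounded VC-dimension?
\end{problem}

\begin{thebibliography}{9}

\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'{c} and M. Sharir, Crossing patterns of semi-algebraic sets, J. Combin. Theory Ser. A 111 (2005), 310--326.

\bibitem{CFLS} D. Conlon, J. Fox, C. Lee and B. Sudakov, The Erd\H{o}s--Gy\'{a}rf\'{a}s problem on generalized Ramsey numbers, Proc. London Math. Soc. 110 (2015), 1--18.

\bibitem{Erd} P. Erd\H{o}s, Problems and results on finite and infinite graphs, in: Recent Advances in Graph Theory (Prague, 1974), Academia, Prague, 1975, 183--192.

\bibitem{ErGy} P. Erd\H{o}s and A. Gy\'{a}rf\'{a}s, A variant of the classical Ramsey problem, Combinatorica 17 (1997), 459--467.

\bibitem{FPS} J. Fox, J. Pach and A. Suk, Semi-algebraic colorings of complete graphs, in: 35th International Symposium on Computational Geometry (SoCG 2019), LIPIcs 129, 2019.

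\bibitem{FPS2} J. Fox, J. Pach and A. Suk, Bounded VC-dimension implies the Schur--Erd\H{o}s conjecture, Combinatorica 41 (2021), 803--813.

\bibitem{FuWe} H. Furstenberg and B. Weiss, Markov processes and Ramsey theory for trees, Combin. Probab. Comput. 12 (2003), 547--563.

\bibitem{Mub} D. Mubayi, Edge-coloring cliques with three colors on all 4-cliques, Combinatorica 18 (1998), 293--296.

\bibitem{PST} J. Pach, J. Solymosi and G. Tardos, Remarks on a Ramsey theory for trees, Combinatorica 32 (2012), 473--482.

\end{thebibliography}

\end{document}
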